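\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\gen}{\mathfrak{g}}

\begin{document}

\title[Einstein-Maxwell Solutions by Reflection]{Einstein-Maxwell Solutions on Ruled Surfaces by Reflection Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Koca and T{\o}nnesen-Friedman that the ruled surfaces $\mathbb P(\mathcal O\oplus\mathcal L)$, $\deg\mathcal L\neq0$, over a curve of any genus carry conformally K\"ahler Einstein-Maxwell metrics. We ask from the start for an isometry exchanging the zero and infinity sections. The problem is then linear, and positivity of its solution has to be tested at one point only. The same formula describes the resulting K\"ahler classes by one explicit inequality, and it recovers, for all genera at once, the theorem that the moduli space of solutions can have arbitrarily many components.
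\end{abstract}
\maketitle

\section{Introduction}

A Riemannian metric $h$ on an oriented $4$-manifold is called \emph{Einstein-Maxwell} if there is a real $2$-form $F$ with
\begin{equation}\label{em}
dF=0,\qquad d\star F=0,\qquad [\Ric+F\circ F]_0=0.
\end{equation}
Here $(F\circ F)_{jk}={F_j}^{\ell}F_{\ell k}$, and the subscript $0$ means the trace-free part. On a complex surface $(M,J)$, LeBrun \cite{Le15} calls a solution \emph{strongly Hermitian} when $J$ preserves both $h$ and $F$. He constructed such solutions on the Hirzebruch surfaces \cite{Le15,Le16}, and Koca and T{\o}nnesen-Friedman \cite{KT} extended the construction to base curves of every genus.

Our purpose is to give a simpler proof of their existence theorem, \cite[Theorem 1]{KT}, in the following explicit form.

\begin{theorem}\label{existence}
Let $\mathcal L$ be a holomorphic line bundle of degree $\pm n\neq0$, $n>0$, over a compact Riemann surface $\Sigma$ of genus $\gen$, and let $M=\mathbb P(\mathcal O\oplus\mathcal L)$. Write $E_\pm$ for the two sections defined by the splitting, with $E_\pm^2=\pm n$. For a K\"ahler class $\Omega$, define $a=a(\Omega)\in(0,1)$ by
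\begin{equation}\label{defa}
\frac{\Omega\cdot E_+}{\Omega\cdot E_-}=\left(\frac{1+a}{1-a}\right)^2,
\end{equation}
and let $\mathscr K$ be the set of K\"ahler classes for which
\begin{equation}\label{condition}
n(1-a^2)(6-a^2)>4(\gen-1)a^3.
\end{equation}
Then every class in $\mathscr K$ contains a K\"ahler metric conformal to a non-K\"ahler, strongly Hermitian Einstein-Maxwell metric. The set $\mathscr K$ is open and non-empty, and it is the whole K\"ahler cone if $\gen\leq1$.
\end{theorem}

\begin{remark}
Inequality \eqref{condition} singles out exactly the classes obtained in \cite{KT}. By a theorem of Lahdili \cite{La}, this range cannot be enlarged when $\gen\geq2$. See Section \ref{addendum}.
\end{remark}

The proofs in \cite{Le16,KT} begin with a K\"ahler metric $g$ of Calabi type, with moment map $\mathfrak z$, and look for a constant $b$ such that $(\mathfrak z+b)^{-2}g$ has constant scalar curvature. A general criterion \cite{ACG,Le15} then supplies $F$. The boundary conditions can be met only if $b$ satisfies a quartic equation, which expresses the vanishing of the Futaki invariant of Apostolov and Maschler \cite{AM}. One factors the quartic, substitutes a root, and studies the sign of a function whose coefficients contain radicals. The later treatments known to us extend this method \cite{AMT} or build on its outcome \cite{La}.

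We begin instead with the Einstein-Maxwell metric, which we write as
\[
h=(1-r^2)\,g_\Sigma+\frac{1-r^2}{P(r)}\,dr^2+\frac{P(r)}{1-r^2}\,\theta^2,\qquad -a\leq r\leq a,
\]
with $P$ \emph{even}. Such a metric is conformally K\"ahler for every $P$, so there is no conformal factor to look for. Equations \eqref{em} reduce to prescribing $P''$. By evenness the four boundary conditions become two, and they are linear in the two free constants. Finally, $P/(a^2-r^2)$ is affine in $r^2$, so $P$ is positive on $(-a,a)$ as soon as $P(0)>0$.

The metrics themselves are those of \cite{Le16,KT}, and the ansatz has a long history. It is the form of Page's Einstein metric \cite{Page} and of B\'erard-Bergery's generalization \cite{BB}. Locally our solutions are Riemannian versions, with zero mass and a cosmological constant, of Brill's charged Taub-NUT metric \cite{Brill}. Kunduri and Lucietti \cite[\S7.4]{KL} record Einstein-Maxwell generalizations of the Page metric on $S^2$-bundles over $S^2$. Closest to our argument is a remark in the introduction of \cite{Le16}. LeBrun notes there that, on the first Hirzebruch surface, exactly one of his solutions in each K\"ahler class has an orientation-reversing isometry, and that requiring such an isometry would remove the bifurcation he observes. What we add is a proof built on this symmetry, for every genus and degree.

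The second theorem of \cite{KT} concerns the moduli space of solutions. For a compact oriented $4$-manifold $M$ and a class $\Omega\in H^2(M,\mathbb R)$ with $\Omega^2>0$, put
\[
\mathcal M_\Omega=\{(h,F)\text{ satisfying \eqref{em}, with }F^+\in\Omega\}/[\mathrm{Diff}_H(M)\times\mathbb R^+].
\]
Here $F^+$ is the self-dual part of $F$, the group $\mathrm{Diff}_H(M)$ consists of the diffeomorphisms inducing the identity on $H^2(M,\mathbb R)$, and $\mathbb R^+$ scales $h$ only. LeBrun \cite[Proposition 2]{Le16} proved that two such solutions lie in different connected components of $\mathcal M_\Omega$ whenever the normalized Einstein-Hilbert functional
\[
\mathfrak S(h)=Scal(h)\,Vol(h)^{1/2}
\]
takes different values on them.

\begin{theorem}\label{moduli}
Let $M$ be either of the two oriented $S^2$-bundles over a compact Riemann surface of genus $\gen$, with fiber $C$, and let $N\geq1$ be an integer. If $\Omega\in H^2(M,\mathbb R)$ satisfies $\Omega\cdot C=1$ and $\Omega^2>2N+2\gen$, then $\mathcal M_\Omega$ has at least $N$ connected components. Such classes exist for every $N$.
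\end{theorem}

As in \cite{Le16,KT}, this is proved by keeping $\Omega$ fixed and varying $n$. It is the only place where LeBrun's proposition is needed. The proof of Theorem \ref{existence} uses only textbook facts.

The paper is arranged as follows. Section \ref{metrics} sets up the ansatz and computes its curvature. Section \ref{solutions} solves the equations and proves Theorem \ref{existence}, and Section \ref{EH} proves Theorem \ref{moduli}. Section \ref{addendum}, on which no proof depends, translates our formulas into the notation of \cite{KT}.

\section{Symmetric metrics on Ruled Surfaces}\label{metrics}

Since $\mathbb P(\mathcal O\oplus\mathcal L)\cong\mathbb P(\mathcal O\oplus\mathcal L^{-1})$, we may assume that $\deg\mathcal L=-n$. Then $M$ is the total space of $\mathcal L$, with zero section $E_-$, completed by a section $E_+$ at infinity. The two sections are disjoint and form a basis of $H_2(M,\mathbb R)$, and $E_+-E_-=nC$, where $C$ is a fiber. Every K\"ahler class therefore satisfies
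\[
\Omega\cdot E_+>\Omega\cdot E_->0.
\]
For any class satisfying these inequalities, \eqref{defa} defines a number $a(\Omega)\in(0,1)$, which depends continuously on $\Omega$ and determines $\Omega$ up to a positive factor.

Give $\Sigma$ the K\"ahler metric $(g_\Sigma,\omega_\Sigma)$ of area $\pi n$ and constant Gauss curvature. By Gauss-Bonnet, this curvature is
\[
\kappa=4(1-\gen)/n.
\]
As $c_1(\mathcal L)=-[\omega_\Sigma/\pi]$, there is a Hermitian norm on $\mathcal L$ whose logarithm $t$ satisfies $i\partial\bar\partial t=\omega_\Sigma$ on $M^0=M\setminus(E_+\cup E_-)$. In a holomorphic trivialization with fiber coordinate $\zeta$, we have $t=\log|\zeta|+u$ for a function $u$ on the base. The connection form $\theta=i(\bar\partial-\partial)t$ satisfies
\[
d\theta=2\omega_\Sigma,\qquad dt+i\theta=2\partial t=\frac{d\zeta}{\zeta}+2\partial u.
\]

Fix $a\in(0,1)$ and an even polynomial $P(r)$ such that
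\begin{equation}\label{bc}
(i)\ P>0\text{ on }(-a,a),\qquad (ii)\ P(a)=0,\qquad (iii)\ P'(a)=-2(1-a^2).
\end{equation}
Put $w=1-r^2$ and $\Theta=P/w$, so that $\Theta(\pm a)=0$ and $\Theta'(\pm a)=\mp2$. The formula $t=\int_0^r d\rho/\Theta(\rho)$ defines a diffeomorphism from $(-a,a)$ onto $\mathbb R$, and so makes $r$ a function on $M^0$. On $M^0$ we define
\begin{equation}\label{ansatz}
h=h_H+h_V,\qquad h_H=w\,g_\Sigma,\qquad h_V=\frac{dr^2}{\Theta}+\Theta\,\theta^2,
\end{equation}
\begin{equation}\label{forms}
\omega_\pm=(1\mp r)^{-2}\left(w\,\omega_\Sigma\pm dr\wedge\theta\right).
\end{equation}
The map $(r,\theta)\mapsto(-r,\theta)$, which is inversion in the unit circle of each fiber, preserves $h$ and exchanges $\omega_+$ with $\omega_-$.

The first lemma is the usual compactification argument for the Calabi ansatz \cite{Calabi,HS}. The pair $\omega_\pm$ is an ambik\"ahler structure in the sense of \cite{ACG}.

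\begin{lemma}\label{smooth}
The function $r$, the metric $h$ and the forms $\omega_\pm$ extend smoothly to $M$, with $r=\pm a$ on $E_\pm$. Moreover:
\begin{enumerate}
\item $h$ is a Hermitian metric, and $\omega_\pm$ are closed $(1,1)$-forms with $\star\omega_\pm=\pm\omega_\pm$;
\item $g=(1-r)^{-2}h$ is K\"ahler, with K\"ahler form $\omega_+$, and $a([\omega_+])=a$;
\item $h$ is not K\"ahler for any complex structure on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $r=-a$ the function $1/\Theta-1/(2(r+a))$ is smooth, so $e^{2t}$ is $r+a$ times a smooth positive function of $r$. By the inverse function theorem, $r$ and $\Theta e^{-2t}$ are smooth functions of $e^{2t}=|\zeta|^2e^{2u}$ near $E_-$, and the second is positive. Since $dr=\Theta\,dt$,
\[
h=w\,g_\Sigma+\Theta\,|dt+i\theta|^2=w\,g_\Sigma+(\Theta e^{-2t})\,e^{2u}\,|d\zeta+2\zeta\,\partial u|^2 .
\]
Thus $h$ is Hermitian, and it is smooth and positive definite across $E_-$. Replacing $(r,t,\zeta,u)$ by $(-r,-t,1/\zeta,-u)$ gives the same at $E_+$.

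The fundamental form of $h$ is $w\,\omega_\Sigma+dr\wedge\theta$. Its two summands are smooth $(1,1)$-forms, and $\star$ exchanges them. From $d\theta=2\omega_\Sigma$ we get
\[
\omega_\pm=\frac12\,d\left(\frac{1\pm r}{1\mp r}\,\theta\right)\quad\text{on }M^0,
\]
so $\omega_\pm$ are closed. This proves (1) and shows that $g$ is K\"ahler. Also $\int_{E_\pm}\omega_+=\pi n(1\pm a)/(1\mp a)$, which completes (2).

Since $b_2(M)=2$, the forms $\omega_\pm$ span the $h$-harmonic $2$-forms. A K\"ahler form for $h$ would be harmonic, of constant length, and either self-dual or anti-self-dual. It would thus be a non-zero constant multiple of $\omega_+$ or $\omega_-$. But $|\omega_\pm|_h=\sqrt2\,(1\mp r)^{-2}$ is not constant, and (3) follows.
\end{proof}

From now on we compute on the dense set $M^0$; the resulting identities hold on $M$ by continuity.

\begin{lemma}\label{ricci}
The Ricci tensor of $h$ has the form $R_Hh_H+R_Vh_V$, and
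\begin{equation}\label{curv}
Scal(h)=\frac{2\kappa-P''}{w},\qquad R_H=\frac{\kappa w+rP'-P}{w^2}.
\end{equation}
\end{lemma}

\begin{proof}
We use the standard formulas for a metric $d\sigma^2+\phi^2\theta^2+\psi^2g_\Sigma$, where $\phi,\psi$ are functions of $\sigma$ and $d\theta=2\omega_\Sigma$; see \cite{BB} or \cite[Chapter 9, \S K]{Besse}. The Ricci tensor is diagonal. Its eigenvalues along $\partial_\sigma$, along the circle orbits, and in the two horizontal directions are, respectively,
\[
R_0=-\frac{\ddot\phi}{\phi}-2\frac{\ddot\psi}{\psi},\qquad
R_1=-\frac{\ddot\phi}{\phi}-2\frac{\dot\phi\dot\psi}{\phi\psi}+2\frac{\phi^2}{\psi^4},
\]
\[
R_H=\frac{\kappa}{\psi^2}-\frac{\ddot\psi}{\psi}-\frac{\dot\psi^2}{\psi^2}-\frac{\dot\phi\dot\psi}{\phi\psi}-2\frac{\phi^2}{\psi^4}.
\]
In our case $\phi^2=\Theta$, $\psi^2=1-r^2$, and a dot stands for $\phi\,d/dr$. Hence
\[
\frac{\ddot\phi}{\phi}=\frac{\Theta''}{2},\qquad
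\frac{\dot\phi\dot\psi}{\phi\psi}=-\frac{r\Theta'}{2w},\qquad
\frac{\dot\psi^2}{\psi^2}=\frac{r^2\Theta}{w^2},\qquad
\frac{\ddot\psi}{\psi}=-\frac{r\Theta'}{2w}-\frac{\Theta}{w^2},
\]
and therefore
\[
R_V:=R_0=R_1=-\frac{\Theta''}{2}+\frac{r\Theta'}{w}+\frac{2\Theta}{w^2},\qquad
R_H=\frac{\kappa}{w}+\frac{r\Theta'}{w}-\frac{(1+r^2)\Theta}{w^2}.
\]
Now \eqref{curv} follows from $Scal(h)=2(R_H+R_V)$ and the identities
\[
P''=w\Theta''-4r\Theta'-2\Theta,\qquad rP'-P=rw\Theta'-(1+r^2)\Theta.\qedhere
\]
\end{proof}

\section{Symmetric metrics solving the Einstein-Maxwell Equations}\label{solutions}

By \eqref{curv}, the scalar curvature of $h$ equals a constant $s$ precisely when
\begin{equation}\label{ode}
P''=2\kappa-s(1-r^2).
\end{equation}
We first check that this equation implies \eqref{em}, and then solve it.

\subsection{The Maxwell field}

\begin{lemma}\label{maxwell}
If $P$ satisfies \eqref{bc} and \eqref{ode}, there is a constant $Q$ such that, for every $\lambda>0$, the metric $h$ and the form
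\[
F=\lambda\,\omega_++\frac{Q}{2\lambda}\,\omega_-
\]
are a strongly Hermitian solution of \eqref{em}.
\end{lemma}

\begin{proof}
Put $Q=w^2(R_H-s/4)=\kappa w+rP'-P-sw^2/4$. Then
\[
Q'=r\,(P''-2\kappa+sw)=0,
\]
so $Q$ is constant, and $[\Ric]_0=Qw^{-2}(h_H-h_V)$.

By Lemma \ref{smooth}, $F$ is closed, co-closed and of type $(1,1)$. With $X=\lambda(1-r)^{-2}$ and $Y=\frac{Q}{2\lambda}(1+r)^{-2}$, we have $F=(X+Y)\,w\,\omega_\Sigma+(X-Y)\,dr\wedge\theta$. Hence
\[
F\circ F=-(X+Y)^2h_H-(X-Y)^2h_V=-(X^2+Y^2)h-2XY(h_H-h_V).
\]
Since $2XY=Qw^{-2}$, we conclude that $[F\circ F]_0=-[\Ric]_0$.
\end{proof}

\subsection{Proof of Theorem \ref{existence}}

For $a\in(0,1)$ and $s\in\mathbb R$, the even polynomial
\begin{equation}\label{P}
P(r)=(a^2-r^2)\left(\frac{1-a^2}{a}+\frac{s}{12}(a^2-r^2)\right)
\end{equation}
satisfies (ii) and (iii) of \eqref{bc}. Its second derivative is $-2(1-a^2)/a+s(r^2-a^2/3)$, so \eqref{ode} holds if we take
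\begin{equation}\label{s}
s=\frac{6(1-a^2+\kappa a)}{a(3-a^2)}.
\end{equation}
The second factor in \eqref{P} is an affine function of $r^2$, and it is positive at $r^2=a^2$. So (i) holds if and only if this factor is positive at $r=0$, where its value is
\[
\frac{1-a^2}{a}+\frac{sa^2}{12}=\frac{(1-a^2)(6-a^2)+\kappa a^3}{2a(3-a^2)}.
\]
As $\kappa=4(1-\gen)/n$, this value is positive exactly when \eqref{condition} holds.

For each $a$ satisfying \eqref{condition}, Lemmas \ref{smooth} and \ref{maxwell} now give a non-K\"ahler, strongly Hermitian Einstein-Maxwell metric $h$, conformal to a K\"ahler metric $g$ whose class has parameter $a$. The constant multiples of $g$ represent all K\"ahler classes with this parameter. Finally, \eqref{condition} is an open condition, it holds for all small $a$, and it holds for every $a\in(0,1)$ if $\gen\leq1$. \qed

\section{The Einstein-Hilbert functional}\label{EH}

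\subsection{One class on several ruled surfaces}

Let $M$ and $N$ be as in Theorem \ref{moduli}. Because $C^2=0$, adding a multiple of the Poincar\'e dual of $C$ to a class with $\Omega\cdot C=1$ gives $\Omega^2$ any value we like. Fix such a class with $q:=\Omega^2>2N+2\gen$.

An oriented $S^2$-bundle over $\Sigma$ is determined by its second Stiefel-Whitney class, which for $\mathbb P(\mathcal O\oplus\mathcal L)$ is $n$ modulo $2$. So for $N$ of the values $n\in\{1,\dots,2N\}$ we can identify $M$, as an oriented bundle, with a ruled surface of degree $n$. On that surface
\[
\Omega\cdot E_+-\Omega\cdot E_-=n,\qquad (\Omega\cdot E_+)^2-(\Omega\cdot E_-)^2=nq,
\]
so $\Omega\cdot E_\pm=(q\pm n)/2>0$. By \eqref{defa}, $a=a(\Omega)$ satisfies $n=2aq/(1+a^2)$. Put
\[
\chi=2-2\gen,\qquad d=\sqrt{q^2-n^2}=q\,\frac{1-a^2}{1+a^2}.
\]
Since $\kappa=2\chi/n$, we have
\begin{equation}\label{subst}
1-a^2+\kappa a=\frac{1+a^2}{q}\,(d+\chi),\qquad 3-a^2=\frac{1+a^2}{q}\,(q+2d).
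\end{equation}

\subsection{Proof of Theorem \ref{moduli}}

By \eqref{s} and \eqref{subst},
\[
s=\frac{6(d+\chi)}{a(q+2d)}.
\]
This is positive, because $d>q-n>2\gen>-\chi$. Hence \eqref{P} is positive on $(-a,a)$, and Lemma \ref{maxwell} gives a solution $(h_n,F_n)$ on $M$. As $a([\omega_+])=a(\Omega)$, we can choose $\lambda$ so that $F_n^+=\lambda\omega_+$ lies in $\Omega$.

The volume form of $h_n$ is $w\,\omega_\Sigma\wedge dr\wedge\theta$, so
\[
Vol(h_n)=2\pi^2n\int_{-a}^a(1-r^2)\,dr=\frac{4\pi^2}{3}\,na(3-a^2)=\frac{8\pi^2}{3}\,a^2(q+2d),
\]
and therefore
\[
\mathfrak S(h_n)=4\sqrt6\,\pi\,\frac{d+\chi}{\sqrt{q+2d}}.
\]
The derivative of the right side with respect to $d$ has the sign of $q+d-\chi$, which is positive for $d\geq0$ because $q>2\geq\chi$. Since $d$ is strictly decreasing in $n$, the $N$ numbers $\mathfrak S(h_n)$ are distinct. By \cite[Proposition 2]{Le16}, as stated in the introduction, the solutions $(h_n,F_n)$ lie in $N$ different components of $\mathcal M_\Omega$. \qed

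\section{Addendum: Comparison with the admissible construction}\label{addendum}

The variables $x$, $b$ and $\mathfrak z\in[-1,1]$ of \cite{KT} are related to ours by
\[
x=\frac{2a}{1+a^2},\qquad b=\frac1a,\qquad r=\frac{a(\mathfrak z+a)}{1+a\mathfrak z}.
\]
Indeed, these substitutions give
\[
\frac{1+r}{1-r}=\frac{2a}{1-a^2}\left(\mathfrak z+\frac1x\right),\qquad
\frac1{1-r}=\frac{a}{1-a^2}\,(\mathfrak z+b).
\]
So, up to constant factors, $g$ is an admissible metric in their sense and $h=(\mathfrak z+b)^{-2}g$. Moreover $xb^2-2b+x=0$, which is the equation defining Case 1 of \cite[\S3.1]{KT}. That factor of their quartic is thus the one accounted for by the reflection. Since the profile function in \cite{KT} is determined by $x$ and $b$, the two constructions give the same metrics up to scale. The second family of solutions on the first Hirzebruch surface \cite{Le16,KT} plays no part in either theorem.

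For $\gen\geq2$, the left side of \eqref{condition} decreases from $6n$ to $0$ on $[0,1]$, while the right side increases from $0$. Hence $\mathscr K=\{a<a_*\}$, where $a_*$ is the unique root in $(0,1)$ of
\[
n(1-a^2)(6-a^2)=4(\gen-1)a^3.
\]
This replaces the discriminant analysis by which the threshold is located in \cite{KT}. Lahdili \cite[Corollary 1]{La} showed that the K\"ahler classes missed by that construction, which are those with $a\geq a_*$, contain no K\"ahler metric conformal to a strongly Hermitian Einstein-Maxwell metric.

\begin{example}
For $\gen=2$ and $n=1$ we find $a_*\approx0.79293$. This corresponds to $x\approx0.97367$, the value obtained numerically in \cite[Example 1]{KT}.
\end{example}

\end{document}
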